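\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof for Spectrally Constrained Sequence Sets with Optimal Periodic Cross-Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectrally constrained sequences (SCSs) are sequences that place no power on a prescribed set of carriers. Ye, Zhou, Liu, Tang and Fan showed that circular Florentine rectangles (CFRs) yield multiple sets of unimodular SCSs whose zero correlation zone (ZCZ) and inter-set cross-correlation are both optimal. In this paper, we derive their theorem from one geometric sum and Parseval's identity. We describe the sequences by a recurrence that multiplies each entry by a root of unity every $N$ steps. The inner product of two such sequences involves only the positions where their multipliers agree. Pure tones and cyclic shifts obey recurrences of the same kind, so the spectrum, the ZCZ and the inter-set correlation are three instances of this fact. The argument covers all four constructions of Ye \emph{et al.} and uses nothing about CFRs beyond their definition.
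\end{abstract}

\section{Introduction}

\subsection{Background}
A communication or radar system that shares a fragmented band must leave some carriers empty. Its sequences should nevertheless have constant magnitude and low correlation. In a cellular network, one also wants a set of sequences with a ZCZ for each cell, and small correlation between the sets of different cells.

The classical limits on such designs are the Sarwate bound \cite{Sarwate} and the Tang--Fan--Matsufuji bound \cite{TFM}. Tsai \emph{et al.} \cite{Tsai} and Liu \emph{et al.} \cite{Liu} obtained bounds that account for forbidden carriers. Tian \emph{et al.} \cite{Tian} constructed low-correlation SCS families of length $N(N+1)$. Popovi\'c \emph{et al.} \cite{Popovic} constructed constant-envelope ZCZ sets under block-repetitive spectral constraints, and obtained multiple sets from permutations whose pairwise differences are permutations.

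Ye \emph{et al.} \cite{Ye} gave four constructions based on CFRs, together with a cross-correlation bound that these constructions attain. Their main result \cite[Theorem 7]{Ye} says the following. Given a $K\times N$ CFR and an integer $P>N$, there are $K$ sets of $N$ unimodular SCSs of length $NP$ that occupy any $N$ prescribed residue classes of carriers modulo $P$. Each set has ZCZ width $N$, every inter-set correlation value has magnitude $P$, and both values are best possible.

\subsection{Motivations and Contributions}
The proof in \cite{Ye} builds the spectra by interleaving. It needs two lemmas to pass from a CFR to differences of inverse permutations, a case analysis of the correlation sums, and an inverse Fourier transform to check unimodularity. The shortest earlier treatment known to us is that of \cite{Popovic}, which allows more general parameters and also works in the frequency domain. It has separate calculations for the correlation within a set, the envelope, and the correlation between sets (Sections IV, V and VI there). Applying it to a CFR still requires the two lemmas of \cite{Ye}.

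We give a proof in which only one sum is evaluated (\textit{Lemma \ref{lem}}). Three observations make this possible.
\begin{itemize}
\item The sequences are determined by their first $N$ entries and a recurrence $u(t+N)=\omega_P^{\lambda(t)}u(t)$, where $\lambda$ is a row of the CFR. Unimodularity is then automatic, and the rows need not be inverted.
\item A pure tone satisfies such a recurrence with constant $\lambda$. Hence the formula for a correlation value also gives every Fourier coefficient.
\item The definition of a CFR bounds each inter-set correlation magnitude by $P$, and the identity behind the lower bound makes their mean square equal to $P^2$. Equality and optimality follow together, with no combinatorial lemma.
\end{itemize}
The main result is \textit{Theorem \ref{main}}. It contains \cite[Theorem 7]{Ye} for the very sequences defined there (\textit{Corollary \ref{zcz}}). The other six theorems of \cite{Ye} are recovered in \textit{Theorem \ref{bounds}} and \textit{Corollary \ref{single}}.

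The contribution is the proof, and its tools are classical. For $P=N$, our sequences have the form of the modulatable sequences of Suehiro and Hatori \cite{Suehiro}, and Zhang and Helleseth \cite{Zhang} used CFRs to obtain optimal families of perfect sequences. A geometric sum along residue classes appears in the proof of \cite[Theorem 3]{Ye}, for one family with $P=N+1$ and after a Chinese remainder decomposition. \textit{Lemma \ref{lem}} can be read as Parseval's identity for sequences with a sparse finite Zak transform \cite{An}. Peng \emph{et al.} \cite{Peng} use that transform with CFRs to construct multiple ZCZ sets of perfect sequences, and report its earlier use for SCSs. Finally, counting the agreements of two patterns is the Hamming correlation familiar from frequency hopping \cite{Lempel}.

\subsection{Organization}
Section II fixes the terminology, and Section III proves the bounds that define optimality. Section IV contains the construction and the proof of the main theorem. Section V identifies the families of \cite{Ye} as special cases, and Section VI concludes.

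\section{Preliminaries}
The following notation is used.
\begin{itemize}
\item $\Z_L$ is the ring of integers modulo $L$, $\omega_L=e^{2\pi\sqrt{-1}/L}$, and $z^*$ is the conjugate of $z$.
\item A sequence of length $L\ge2$ is an $L$-periodic map $u:\Z\to\mathbb{C}$. It is unimodular if $|u(t)|=1$ for all $t$.
\item $\langle u,v\rangle=\sum_{t=0}^{L-1}u(t)v(t)^*$, and $(S^\tau v)(t)=v(t+\tau)$.
\item $e_f(t)=\omega_L^{ft}$ is the tone of frequency $f\in\Z_L$, and $\hat u(f)=\langle u,e_f\rangle/\sqrt L$ is the unitary discrete Fourier transform (DFT).
\end{itemize}

The periodic correlation of $u$ and $v$ is
\begin{equation}\label{corr}
\theta_{u,v}(\tau)=\langle u,S^\tau v\rangle=\sum_{f\in\Z_L}\hat u(f)\hat v(f)^*\omega_L^{-f\tau},
\end{equation}
and we write $\theta_u=\theta_{u,u}$. For a family of sequences, $\theta_a$ is the largest $|\theta_u(\tau)|$ with $0<\tau<L$, $\theta_c$ is the largest $|\theta_{u,v}(\tau)|$ over distinct members $u,v$ and all $\tau$, and $\theta_{\max}=\max\{\theta_a,\theta_c\}$.

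\begin{definition}
A set of sequences has a ZCZ of width $Z$ if $\theta_{u,v}(\tau)=0$ for all members $u,v$ and all $0\le\tau<Z$, except when $u=v$ and $\tau=0$.
\end{definition}

\subsection{Spectrally Constrained Sequences}
As in \cite{Ye}, power is spread evenly over the admissible carriers.

\begin{definition}
Let $\Omega\subset\Z_L$ have size $n<L$. A sequence $u$ is an SCS with constraint $\Omega$ if $\hat u(f)=0$ for $f\in\Omega$ and $|\hat u(f)|^2=L/(L-n)$ for $f\notin\Omega$. In particular, $\theta_u(0)=L$.
\end{definition}

\subsection{Difference Sets}
For $A\subseteq\Z_P$, put $d_A(\varepsilon)=|A\cap(A+\varepsilon)|$. The set $A$ is a cyclic difference set if $d_A$ is constant on $\Z_P\setminus\{0\}$. The complement of a single point is an example.

\subsection{Circular Florentine Rectangles}
\begin{definition}\label{cfr}
Let $A$ be a set of $N\ge2$ symbols. A $K\times N$ CFR on $A$ is a list of bijections $\lambda_0,\dots,\lambda_{K-1}:\Z_N\to A$, called rows, such that
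\[
\big(\lambda_i(x),\lambda_i(x+m)\big)\ne\big(\lambda_j(y),\lambda_j(y+m)\big)
\]
for all $i\ne j$ and all $x,y,m\in\Z_N$ with $m\ne0$.
\end{definition}

This property is preserved by renaming the symbols and by reversing all rows. If $p$ is the least prime factor of $N$, the maps $x\mapsto kx$ with $1\le k<p$ form a CFR on $\Z_N$. See \cite{Song} for further existence results.

\section{Periodic Correlation Bounds for SCSs}
The bounds below are known. The first two in (\ref{lower}) are \cite[Theorems 1 and 2]{Ye}, the third is from \cite{Liu}, and part 2) follows from \cite{Tsai}. We include the standard arguments for completeness.

\begin{theorem}\label{bounds}
Consider SCSs of length $L$ with a common constraint $\Omega$ of size $n$.
\begin{enumerate}
\item Any two of them, equal or not, satisfy
\begin{equation}\label{mean}
\frac1L\sum_{\tau=0}^{L-1}|\theta_{u,v}(\tau)|^2=\frac{L^2}{L-n}.
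\end{equation}
Consequently, for a family of $K$ such sequences (with $K\ge2$ in the first bound),
\begin{equation}\label{lower}
\theta_c\ge\frac{L}{\sqrt{L-n}},\qquad
\theta_a\ge L\sqrt{\frac{n}{(L-n)(L-1)}},\qquad
\theta_{\max}\ge\theta_{\rm opti}:=L\sqrt{\frac{(K-1)L+n}{(L-n)(KL-1)}}.
\end{equation}
The first bound holds for each pair, so it also applies to the inter-set cross-correlation of multiple sets.
\item If $M$ of them form a set with a ZCZ of width $Z$, then $MZ\le L-n$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) By (\ref{corr}) and Parseval's identity, the left side of (\ref{mean}) equals $\sum_f|\hat u(f)\hat v(f)|^2=L^2/(L-n)$. Each bound in (\ref{lower}) compares a maximum with a root mean square. The means are taken over the $L$ values of one cross-correlation, the $L-1$ sidelobes of one autocorrelation, and the $K^2L-K$ values that remain from all ordered pairs after the $K$ peaks $\theta_u(0)=L$ are removed.

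2) The $MZ$ shifts $S^\tau u$ with $0\le\tau<Z$ are nonzero and pairwise orthogonal. They lie in the span of the $L-n$ tones $e_f$ with $f\notin\Omega$.
\end{IEEEproof}

\section{Optimal SCS Sets from a Recurrence}
From now on, $2\le N\le P$ and $L=NP$. We say that a sequence $u$ has \emph{pattern} $\lambda:\Z_N\to\Z_P$ if
\[
u(t+N)=\omega_P^{\lambda(t)}u(t)\qquad\text{for all }t\in\Z.
\]
Any pattern and any initial block $(u(0),\dots,u(N-1))$ determine a sequence of length $L$, because $\omega_P^P=1$. If $u$ has pattern $\lambda$, then $S^\tau u$ has pattern $x\mapsto\lambda(x+\tau)$. The tone $e_f$ has the constant pattern $f\bmod P$.

\begin{lemma}\label{lem}
If $u$ and $v$ have patterns $\lambda$ and $\mu$, then
\[
\langle u,v\rangle=P\sum_{x\in\Z_N:\ \lambda(x)=\mu(x)}u(x)v(x)^*,
\]
where each class $x$ may be represented by any of its integers.
\end{lemma}

\begin{IEEEproof}
For a fixed integer $x$, the $P$ terms $u(x+kN)v(x+kN)^*$, $0\le k<P$, form a geometric progression with ratio $\omega_P^{\lambda(x)-\mu(x)}$. They are all equal if $\lambda(x)=\mu(x)$, and they sum to zero otherwise.
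\end{IEEEproof}

\begin{construction}\label{cons}
Let $A\subseteq\Z_P$ have $N$ elements, and let $\lambda_0,\dots,\lambda_{K-1}$ be a CFR on $A$. Fix $1\le M\le N$. For each $i$, let $\mathcal U^i$ consist of $M$ sequences with pattern $\lambda_i$ whose initial blocks are unimodular and pairwise orthogonal. For instance, the blocks $(\omega_N^{cx})_{0\le x<N}$ with $0\le c<M$ may be used.
\end{construction}

\begin{theorem}\label{main}
The sets of \textit{Construction \ref{cons}} have the following properties.
\begin{enumerate}
\item Every sequence is a unimodular SCS with constraint $\Omega=\{f\in\Z_L: f\bmod P\notin A\}$. Thus $L-n=N^2$.
\item Each $\mathcal U^i$ has a ZCZ of width $N$. For $M=N$, the bound $MZ\le L-n$ holds with equality, so no larger width is possible.
\item If $u\in\mathcal U^i$ and $v\in\mathcal U^j$ with $i\ne j$, then $|\theta_{u,v}(\tau)|=P$ for every $\tau$. This equals the lower bound $L/\sqrt{L-n}$.
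\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The recurrence preserves magnitudes, so the sequences are unimodular. Fix $u\in\mathcal U^i$. We apply \textit{Lemma \ref{lem}} three times.

1) \emph{Pair $u$ with the tone $e_f$.} The row $\lambda_i$ takes the value $f\bmod P$ once if this value is in $A$, and never otherwise. Accordingly, $|\hat u(f)|^2$ is $P^2/L=L/N^2$ or $0$.

2) \emph{Pair $u$ with $S^\tau v$, where $v\in\mathcal U^i$.} If $N\nmid\tau$, the patterns $\lambda_i(x)$ and $\lambda_i(x+\tau)$ agree nowhere, so $\theta_{u,v}(\tau)=0$. If $\tau=0$, they agree everywhere. Then $\theta_{u,v}(0)$ is $P$ times the inner product of the initial blocks, which is zero for $u\ne v$.

3) \emph{Pair $u$ with $S^\tau v$, where $v\in\mathcal U^j$ and $j\ne i$.} The patterns $\lambda_i(x)$ and $\lambda_j(x+\tau)$ agree at most once, since agreement at both $x$ and $x+m$ would violate \textit{Definition \ref{cfr}} with $y=x+\tau$. Hence $|\theta_{u,v}(\tau)|\le P$ for all $\tau$. By 1) and (\ref{mean}), the mean of $|\theta_{u,v}(\tau)|^2$ is $L^2/N^2=P^2$. So equality holds for every $\tau$.
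\end{IEEEproof}

\begin{remark}
The Florentine condition is necessary as well. Let unimodular sequences $u,v$ have bijective patterns $\lambda,\mu:\Z_N\to A$, and suppose that $|\theta_{u,v}(\tau)|\le P$ for all $\tau$. As above, equality holds throughout, so $\lambda(x)=\mu(x+\tau)$ has a solution for each $\tau\in\Z_N$. There are only $N$ solutions $(x,\tau)$ in total, one for each symbol. Thus each $\tau$ has exactly one, and $\lambda,\mu$ form a CFR.
\end{remark}

\begin{example}
Let $N=3$, $P=4$, $A=\{0,1,2\}$, $\lambda_0=(0,1,2)$ and $\lambda_1=(0,2,1)$. With $\mathrm{i}=\sqrt{-1}$, the initial block $(1,1,1)$ gives
\begin{align*}
u&=(1,1,1,\ \ 1,\mathrm{i},-1,\ \ 1,-1,1,\ \ 1,-\mathrm{i},-1),\\
v&=(1,1,1,\ \ 1,-1,\mathrm{i},\ \ 1,1,-1,\ \ 1,-1,-\mathrm{i}).
\end{align*}
Here $\Omega=\{3,7,11\}$. At $\tau=1$, the patterns agree only at $x=1$, so $\theta_{u,v}(1)=4u(1)v(2)^*=4$. Multiplying $u(t)$ and $v(t)$ by $\omega_3^{ct}$ for $c=0,1,2$ produces two sets of three sequences, with ZCZ width $3$ and inter-set correlation magnitude $4$.
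\end{example}

\section{The Known Optimal SCS Sets as Special Cases}
\textit{Theorem \ref{main}} already gives families with all the properties asserted in \cite[Theorem 7]{Ye}. We now check that it applies to the particular sequences written down in \cite{Ye}.

Let $\pi_0,\dots,\pi_{K-1}$ be a CFR on $\{0,\dots,N-1\}$, and let $g_{i,s}=\pi_i^{-1}(s)\in\{0,\dots,N-1\}$. Let $\mathcal I\subset\Z_P$ have $P-N\ge1$ elements, and write $A=\Z_P\setminus\mathcal I=\{l_0<\dots<l_{N-1}\}$. Constructions 2--4 of \cite{Ye} prescribe a spectrum that vanishes on $\Omega=\{f: f\bmod P\in\mathcal I\}$ and satisfies
\begin{equation}\label{spec}
\hat u(Pr+l_s)=\sqrt{P/N}\;w_s\,\omega_N^{rg_{i,s}},\qquad 0\le r,s<N,
\end{equation}
for certain weights $w_s$ of modulus one. The sequence with this spectrum is
\begin{equation}\label{time}
u(t)=w_s\,\omega_L^{l_st},\qquad\text{where } s=\pi_i(-t).
\end{equation}
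Indeed, (\ref{time}) has pattern $\lambda_i(t)=l_{\pi_i(-t)}$, so its spectrum vanishes on $\Omega$. For $f=Pr+l_s$, this pattern agrees with that of $e_f$ only at $x=-g_{i,s}$. \textit{Lemma \ref{lem}} then gives $\hat u(f)=\sqrt{P/N}\,w_s\,\omega_L^{(l_s-f)x}$, which is (\ref{spec}). The rows $\lambda_i$ form a CFR on $A$, since they arise from the $\pi_i$ by reversal and renaming.

\subsection{Optimal Multiple ZCZ SCS Sets}
In \cite[Construction 4]{Ye}, the $c$-th sequence of the $i$-th set has weights $w_s=h_{c,s}$, where $(h_{c,s})$ is an $N\times N$ matrix with orthogonal rows. Its entries have modulus one. This normalization is implicit in \cite{Ye}, and (\ref{time}) shows that unimodularity requires it.

\begin{corollary}[{\cite[Theorem 7]{Ye}}]\label{zcz}
These are $K$ sets of $N$ unimodular SCSs with constraint $\Omega$. Each set has ZCZ width $N$, and all inter-set correlation values have magnitude $P$. The bounds $MZ\le L-n$ and $\theta_c\ge L/\sqrt{L-n}$, the latter taken between sets, are both attained.
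\end{corollary}

\begin{IEEEproof}
By (\ref{time}), the initial blocks of the $i$-th set are the rows of $(h_{c,s})$, with the columns permuted and multiplied by constants of modulus one. They are therefore unimodular and orthogonal, and \textit{Theorem \ref{main}} applies with $M=N$.
\end{IEEEproof}

\subsection{SCS Families with One Sequence per Row}
The other constructions of \cite{Ye} have $M=1$. For them it remains to determine the autocorrelation outside the ZCZ.

\begin{theorem}\label{auto}
In \textit{Construction \ref{cons}}, let $M=1$ and $K\ge2$, and regard the $K$ sequences as one family. Then
\[
\theta_c=P,\qquad \theta_a\ge P\sqrt{\frac{N(P-N)}{P-1}},
\]
with equality in the second relation if and only if $A$ is a cyclic difference set. If $P=N+1$, then $\theta_a=\theta_c=N+1$ and
\[
1\le\frac{\theta_{\max}}{\theta_{\rm opti}}\le\sqrt{\frac{K}{K-1}},
\]
so the family is asymptotically optimal as $K\to\infty$. The statements about $\theta_a$ also hold for $K=1$.
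\end{theorem}

\begin{IEEEproof}
\textit{Theorem \ref{main}} gives $\theta_c=P$, and its proof shows that $\theta_u(\tau)=0$ for $N\nmid\tau$. By (\ref{mean}), the $P-1$ sidelobes at $\tau=bN$, $0<b<P$, thus have total energy $LP^2-L^2=P^2N(P-N)$. This proves the bound on $\theta_a$, with equality exactly when these sidelobes have equal magnitudes. The recurrence gives
\[
\theta_u(bN)=P\sum_{a\in A}\omega_P^{-ab},\qquad\text{so}\qquad
|\theta_u(bN)|^2=P^2\sum_{\varepsilon\in\Z_P}d_A(\varepsilon)\,\omega_P^{-\varepsilon b}.
\]
A function on $\Z_P$ is constant away from $0$ if and only if its DFT is. Equality therefore holds exactly for difference sets.

If $P=N+1$, then $A$ is the complement of a point, so $\theta_a=P$. Finally, $L/\sqrt{L-n}=P$ and $0\le n\le L-1$ give
\begin{equation}\label{opti}
P\sqrt{1-1/K}\le\theta_{\rm opti}\le P,
\end{equation}
which yields the bounds on the ratio.
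\end{IEEEproof}

\begin{corollary}[{\cite[Theorems 3--6]{Ye}}]\label{single}
Constructions 1--3 of \cite{Ye} give SCS families over the $P$-th roots of unity that satisfy \textit{Theorems \ref{main}} and \textit{\ref{auto}}. In the first, $P=N+1$ and the forbidden carriers are those congruent to $1$ modulo $P$. In the second, $P=N+1$ and they form any prescribed class modulo $P$. In the third, they form the classes in $\mathcal I$.
\end{corollary}

\begin{IEEEproof}
The first construction is $u(t)=\omega_P^{\pi_i(t)t}$ with $P=N+1$. Since $N\equiv-1\pmod P$, its pattern is $-\pi_i$. These patterns form a CFR on $\{0,-1,\dots,-(N-1)\}=\Z_P\setminus\{1\}$.

The third construction is (\ref{spec}) with $w_s=\omega_L^{l_sg_{i,s}}$, and the second is its case $|\mathcal I|=1$. By (\ref{time}), $u(t)=\omega_L^{l_s(t+g_{i,s})}$ with $s=\pi_i(-t)$. This is a $P$-th root of unity, because $N$ divides $t+g_{i,s}$.
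\end{IEEEproof}

\begin{remark}
Two statements in \cite{Ye} need a slight adjustment. First, the alphabet size in \cite[Theorem 5]{Ye} should read ``at most $P$'', as in the proof given there. All $P$ values do occur, since $A$ contains $1$ or $-1$. Second, the asymptotic optimality with respect to $\theta_{\rm opti}$ mentioned in \cite[Remark 3]{Ye} requires $P=N+1$. For $T=P-N\ge2$, \textit{Theorem \ref{auto}} and (\ref{opti}) give $\theta_{\max}^2/\theta_{\rm opti}^2\ge NT/(N+T-1)\ge4/3$. The cross-correlation is optimal for every $T$.
\end{remark}

\section{Conclusions}
We have reproved the optimality results of \cite{Ye} by viewing each sequence as $N$ geometric progressions whose ratios are listed in a row of a CFR. An inner product is then a sum over the agreements of two patterns (see \textit{Lemma \ref{lem}}). Agreements with a constant pattern give the spectrum, agreements with a shift of the same row give the ZCZ, and agreements with a shift of another row give the inter-set correlation (see \textit{Theorem \ref{main}}). The four constructions of \cite{Ye} differ only in the parameters, the labelling of the CFR and the initial blocks (see Section V).

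\end{document}
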